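# Seminormal Forms for Partition Algebras at Every Parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enyang's seminormal matrices for the partition algebras have poles at non-semisimple values of the parameter. We give explicit matrices for all irreducible representations and all cell modules at every parameter, in characteristic zero or greater than the rank. Over an arbitrary field, we determine exactly which irreducible representations have a seminormal form. As an application, we show that in characteristic zero the centre always consists of the supersymmetric polynomials in the Jucys–Murphy elements.

## 1. Introduction

The partition algebras of Martin [M1] and Jones [Jo] are the even terms of a tower $A_0(\delta)\subseteq A_1(\delta)\subseteq\cdots$, which depends on an element $\delta$ of a field $\Bbbk$. The algebra $A_k(\delta)$ has $\Bbbk\mathfrak S_r$ as a quotient, where $r=\lfloor k/2\rfloor$ is its *rank*. Halverson and Ram [HR] found Jucys–Murphy elements for this tower. A simple module is *calibrated* if these elements are diagonalisable on it, and its matrices in an eigenbasis are then a *seminormal form*. Enyang [E2, Theorems 5.1–5.4] computed seminormal forms for all simple modules when the parameter is an indeterminate over $\mathbb Q$.

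The non-semisimple partition algebras are understood up to Morita equivalence in characteristic zero [M2, CO, BV], and their decomposition numbers are known in characteristic $p>r$ [Ki, Sh]. The work closest to ours is that of Bowman, De Visscher and Enyang [BDE]. They construct bases of the simple modules over $\mathbb Q$, indexed by paths in an alcove geometry (see also [MW]). Their vectors are Murphy basis vectors multiplied by residue idempotents. To obtain matrices in these bases from [E2], one still needs the expansion of the Murphy basis in the seminormal basis. Shalile [Sh, Sect. 1] remarks, without giving the proof, that in one special case the poles can be removed by adding seminormal vectors of equal weight.

This paper removes the restriction on the parameter. Suppose that $\Bbbk\mathfrak S_r$ is semisimple, as Young's own formulae require. For every $\delta$, Theorem 5.1 expresses a basis of the partition algebra in seminormal matrix units, and Theorem 5.2 gives the matrices of the generators on every cell module and every simple module. Each entry is the value at $\delta$ of a sum of at most sixteen explicit rational functions. Theorem 5.3 has no hypothesis on $\Bbbk$ or $\delta$. It classifies the calibrated simple modules which do not factor through $\Bbbk\mathfrak S_r$ and gives their seminormal forms. For those which do factor, the answer is in [Kl, Ru].

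We do not obtain matrices for the non-calibrated simple modules when $p\le r$. That problem contains the construction of the modular irreducible representations of the symmetric groups.

Our method is to take divided differences of seminormal vectors whose eigenvalues collide. Related ideas appear in work on Temperley–Lieb algebras at roots of unity [GW] and on singular Gelfand–Tsetlin modules [FGR]. The method needs a normalisation of the generic form which treats all rows of the padded partition $(z-|\lambda|,\lambda_1,\lambda_2,\dots)$ alike. The normalisation in [E2] does not, so we derive a suitable one in Sect. 3. The new basis is defined in Sect. 4.

Creedon [Cr] proved that supersymmetric polynomials in the Jucys–Murphy elements give the whole centre in the semisimple case, and left the other parameters open. We settle these in Sect. 6. The analogue for walled Brauer algebras was recently proved by Hirota [Hi]. Examples of the matrices are tabulated in Sect. 7.

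## 2. Preliminaries

Throughout, $\Bbbk$ has characteristic $p$, where we write $p=\infty$ for characteristic zero, and $z$ is an indeterminate.

### 2.1. Combinatorics

The node $\alpha=(i,j)$ has content $c(\alpha)=j-i$. For a partition $\lambda$ with $\ell(\lambda)$ rows, let $h(\lambda)=\lambda_1+\ell(\lambda)-1$, with $h(\emptyset)=0$. The contents of the addable and removable nodes interlace in $[-\ell(\lambda),\lambda_1]$. We use the following consequences freely.

- An addable and a removable content differ by at least $1$ and at most $h(\lambda)$.
- Two removable contents differ by at least $2$ and at most $h(\lambda)-1$.
- Two addable contents $c(\alpha),c(\beta)$ differ by at most $h(\lambda\cup\alpha)$.

A *vertex* is a partition together with a parity. It has *ordinary beads* $b_i=\lambda_i-i$, for $i\ge1$, and a *marked bead*
$$b_0=z-|\lambda|\quad(\lambda\text{ even}),\qquad b_0=z-1-|\lambda|\quad(\lambda\text{ odd}).$$
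In the branching graph, an odd vertex $\mu$ is joined to the even vertex $\mu$ by a *marked edge*, and to each even vertex $\mu\cup\alpha$ by an *ordinary edge*. Passing from the odd end of an edge to its even end moves one bead from $x-1$ to $x$. We call $x$ the *content* of the edge, and its value in $\Bbbk$ at $z=\delta$ the *residue*. The marked edge at any vertex $\nu$ has content $z-|\nu|$.

A *path* of length $k$ is a walk $t=(t(0),\dots,t(k))$ starting at the even vertex $\emptyset$. Its *shape* is $t(k)$, and $x_t(i)$ is the content of its $i$th step. We write $t\mu$ for $t$ followed by $\mu$. The shapes at level $k$ are the vertices with the parity of $k$ and $|\lambda|\le\lfloor k/2\rfloor$. A shape is *new* if equality holds. Every vertex on a path of new shape is new at its own level, so these paths are standard tableaux.

For any $N\ge\ell(\lambda)$, put
$$W_\lambda(u)=\frac{u-b_0}{u-b_0-1}\cdot\frac{\prod_{\alpha\text{ removable}}(u-c(\alpha))}{\prod_{\alpha\text{ addable}}(u-c(\alpha))}=\frac1{u+N}\prod_{i=0}^N\frac{u-b_i}{u-b_i-1}.\tag{2.1}$$
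If an edge of content $x$ has odd end $\mu$ and even end $\lambda$, then
$$W_\lambda(u)=W_\mu(u)\,\frac{(u-x)^2}{(u-x)^2-1}.\tag{2.2}$$
Its *weight* $w=w(\mu,\lambda)=w(\lambda,\mu)$ may therefore be defined by either of
$$w=\operatorname{Res}_{u=x}W_\mu(u),\qquad w^{-1}=-\operatorname{Res}_{u=x}W_\lambda(u)^{-1}.\tag{2.3}$$
Since $W_\lambda=u^{-1}+u^{-2}+\cdots$, partial fractions give
$$W_\mu(u)=\sum_{\text{edges at }\mu}\frac{w}{u-x},\qquad u-1-W_\lambda(u)^{-1}=\sum_{\text{edges at }\lambda}\frac{w^{-1}}{u-x}.\tag{2.4}$$
In particular, the weights at an odd vertex sum to $1$.

For an integer $n$, a vertex is *$n$-admissible* if $b_0>b_1$ at $z=n$. Then $\hat\lambda=(b_0,\lambda_1,\lambda_2,\dots)$ is a partition of $n$ or $n-1$, whose rows we number from $0$. For an edge with $n$-admissible ends, the hook formula gives $w=\dim S^{\hat\lambda}/(n\dim S^{\hat\mu})$ at $z=n$; see [Ke].

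### 2.2. Partition algebras

We use the notation of [E2]. The algebra $\mathcal A_{2r}$ over $\mathbb Z[z]$ has a basis of set partitions of $\{1,\dots,r,1',\dots,r'\}$, multiplied by concatenation with a factor $z$ for each closed component. The subalgebra $\mathcal A_{2r-1}$ is spanned by those in which $r$ and $r'$ share a block. Specialising $z$ to $\delta$ gives $A_k(\delta)$. Modules are right modules unless stated otherwise. We need the following standard facts [HR, GG, Xi, E1, E2].

**(P1)** $\mathcal A_k$ is generated by the contractions $e_1,\dots,e_{k-1}$ and Enyang's involutions $\sigma_2,\dots,\sigma_{k-1}$. The element $e_i$ commutes with $\mathcal A_{i-1}$, and $e_ie_{i\pm1}e_i=e_i$.

**(P2)** $\mathcal A_ke_k\mathcal A_k$ is an ideal of $\mathcal A_{k+1}$, with quotient the group algebra of $\mathfrak S_{\lfloor(k+1)/2\rfloor}$.

**(P3)** $\mathcal A_k$ is cellular, with smaller partitions higher in the cell order. The cell module $\Delta_k(\lambda)$ has a basis indexed by the paths of length $k$ and shape $\lambda$.

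**(P4)** The simple $A_k(\delta)$-modules are the heads $L_k(\lambda)$ of the cell modules with $\lambda$ $p$-restricted, omitting $\lambda=\emptyset$ when $\delta=0$ and $k\ge2$ is even. If $\lambda$ is new, $L_k(\lambda)$ is the corresponding simple module for the symmetric group. Otherwise $L_k(\lambda)e_{k-1}\cong L_{k-2}(\lambda)$.

### 2.3. Jucys–Murphy elements

Let $x_i\in\mathcal A_i$ be the $i$th Jucys–Murphy element of [E2] if $i$ is even, and $z$ minus that element if $i$ is odd. These elements commute. They act triangularly on $\Delta_k(\lambda)$, with diagonal entries $x_t(i)$ [E2, Proposition 3.15].

Let $V$ be the permutation module of $\mathfrak S_n$, with basis $v_1,\dots,v_n$. Put $T_{2r}=V^{\otimes r}$ and $T_{2r+1}=V^{\otimes r}\otimes v_n$. These are modules for $\mathfrak S_n$ and $\mathfrak S_{n-1}$ respectively. The algebra $A_k(n)$ acts on the left of $T_k$ and maps onto the commutant [HR, Theorem 3.6]; the proof by orbit sums works over any field. For $\mathbf v\in V^{\otimes(i-1)}$, and with $(a\,a)=1$, the action is as follows [E1, Sect. 5], [CD, Sect. 2.4]:
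$$\begin{aligned}
e_{2i-1}(\mathbf v\otimes v_a)&=\textstyle\sum_c\mathbf v\otimes v_c,& e_{2i}(\mathbf v\otimes v_a\otimes v_b)&=\delta_{ab}\,\mathbf v\otimes v_a\otimes v_b,\\
x_{2i-1}(\mathbf v\otimes v_a)&=\textstyle\sum_c((a\,c)\mathbf v)\otimes v_a,&\sigma_{2i}(\mathbf v\otimes v_a\otimes v_b)&=((a\,b)\mathbf v)\otimes v_a\otimes v_b,\\
x_{2i}(\mathbf v\otimes v_a)&=\textstyle\sum_c((a\,c)\mathbf v)\otimes v_c,&\sigma_{2i+1}(\mathbf v\otimes v_a\otimes v_b)&=((a\,b)\mathbf v)\otimes v_b\otimes v_a.
\end{aligned}\tag{2.5}$$
Let $(E,O,X,Y)$ denote $(e_{i-1},e_i,x_{i+1},x_{i-1})$ if $i$ is odd, and $(e_i,e_{i-1},x_{i-1},x_{i+1})$ if $i$ is even. Then
$$\begin{gathered}\sigma_iX-Y\sigma_i=1+(X-Y)E-EO,\\ X\sigma_i-\sigma_iY=1+E(X-Y)-OE,\qquad\sigma_iE=E.\end{gathered}\tag{2.6}$$
These relations follow from [E2, Theorem 2.4 and Proposition 2.6(1),(2)]. They can also be checked directly from (2.5).

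## 3. A Symmetric Seminormal Form

Write $\tau(u)=1+u^{-1}$.

**Proposition 3.1.** *The following formulae define an action of $\mathcal A_k$ on the $\mathbb Q(z)$-space with basis $f_t$, where $t$ runs over the paths of length $k$ and a fixed shape.*

*(1) $f_tx_i=x_t(i)f_t$.*

*(2) $f_te_i=0$ unless $t(i-1)=t(i+1)$. Suppose that both equal $\lambda$, and let $t_\nu$ be $t$ with $t(i)$ replaced by a neighbour $\nu$ of $\lambda$. Then*
$$f_te_i=\sum_\nu w(\lambda,\nu)f_{t_\nu}\quad(i\text{ even}),\qquad f_te_i=w(\lambda,t(i))^{-1}\sum_\nu f_{t_\nu}\quad(i\text{ odd}).\tag{3.1}$$

*(3) Suppose that $t(i-2)$ and $t(i+1)$ are not adjacent. Let $a,b,c$ be the contents of steps $i-1,i,i+1$. Let $t'$ be the path with $c,b,a$ in their place, and put $f_{t'}=0$ if there is no such path. Then*
$$f_t\sigma_i=\begin{cases}\dfrac{f_t}{c-a}+\dfrac{\tau(c-a)\tau(a-b)}{\tau(c-b)}f_{t'},&i\text{ odd},\\[3mm]\dfrac{f_t}{a-c}+\dfrac{\tau(c-a)\tau(b-c)}{\tau(b-a)}f_{t'},&i\text{ even}.\end{cases}\tag{3.2}$$

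*(4) Suppose that $t(i-2)$ and $t(i+1)$ are joined by an edge of content $y$, with odd end $\mu$ and even end $\lambda$. Keeping the rest of $t$ fixed, denote a three-step walk between them by $[a,b]$, where $a$ and $b$ are the contents of its terminal edges at $\mu$ and $\lambda$. Necessarily $a=y$ or $b=y$. Let $w_a$ be the weight of the edge of content $a$ at $\mu$, and $w'_b$ the inverse weight of the edge of content $b$ at $\lambda$. With $\Sigma=\sum_aw_af_{[a,y]}$,*
$$\begin{aligned}
f_{[a,y]}\sigma_i&=\frac{f_{[a,y]}}{y-a}+\Sigma+\sum_b\frac{f_{[y,b]}}{a-b}\qquad(a\ne y),\\
f_{[y,b]}\sigma_i&=\frac{f_{[y,b]}}{b-y}+w'_b\sum_a\frac{w_af_{[a,y]}}{a-b}\qquad(b\ne y),\\
f_{[y,y]}\sigma_i&=\Sigma+w'_y\sum_{a\ne y}\frac{w_a(f_{[a,y]}-f_{[y,y]})}{a-y}+\sum_{b\ne y}\frac{f_{[y,b]}}{y-b}.
\end{aligned}\tag{3.3}$$

*Moreover, let $1\le n<p$ and let the shape be $n$-admissible. Retain only the paths whose vertices are all $n$-admissible, and put $z=n$. Then the same formulae define a simple $A_k(n)$-module over $\Bbbk$.*

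*Proof.* It suffices to prove the last assertion, since an identity of rational functions may be checked at all large integers $n$. Let $s=(n-1\ \,n)$. We use Young's basis $m_T$ of the Specht modules, normalised so that
$$s\,m_{T,a,b}=(b-a)^{-1}m_{T,a,b}+\tau(b-a)\,m_{T,b,a}.\tag{3.4}$$
Here $a,b$ are the contents of the last two nodes, and non-standard tableaux give zero. Along an edge, let $\iota:S^{\hat\mu}\to S^{\hat\lambda}$ append the node, and let $\pi$ be the corresponding projection.

Define equivariant maps $f_t$ from $T_k$ to the Specht module of the padded shape of $t$, starting with the identity. For an odd step put $f_{t\mu}(\mathbf v\otimes v_n)=\pi f_t(\mathbf v)$. For an even step, $T_{2r}$ is induced from $T_{2r-1}$, and we let $f_{t\lambda}$ be the equivariant extension of $\iota f_t$. By Frobenius reciprocity these maps form a basis of $\operatorname{Hom}(T_k,S^{\hat\lambda})$. This is a simple right $A_k(n)$-module, by the double centraliser theorem. Appending an edge commutes with the smaller algebra, so only the last generators need to be considered.

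Part (1) follows from (2.5) and the eigenvalues of $\sum_c(c\,n)$ on Young's basis.

For (2) with $i$ odd, let $F$ be the map attached to the first $i-1$ steps. Then
$$(f_te_i)(\mathbf v\otimes v_b)=\sum_a(a\,n)\,\iota\pi\,(a\,n)F(\mathbf v).$$
The operator applied to $F(\mathbf v)$ is $\mathfrak S_n$-equivariant, so it vanishes unless $t(i-1)=t(i+1)$. In that case its trace shows that it is the scalar $w(\lambda,t(i))^{-1}$. Also $\sum_\nu f_{t_\nu}(\mathbf v\otimes v_b)=F(\mathbf v)$, which gives the formula. For $i$ even, $f_te_i$ is supported on tensors ending in $v_n\otimes v_n$, where the last two steps contribute $\pi\iota$. So it vanishes unless $t(i-1)=t(i+1)$, and is then independent of $t(i)$. Its coefficients are determined by $e_{i+1}e_ie_{i+1}=e_{i+1}$.

For (3), let $F$ be attached to the first $i-2$ steps. Both $f_t$ and $f_t\sigma_i$ vanish on tensors whose last two factors agree. By equivariance, it suffices to evaluate them on one other choice of these two factors.

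- If $i$ is odd, choose $v_n\otimes v_{n-1}$. We obtain $s\phi_tF$ and $\phi_tF$ respectively, where $\phi_t=\iota\pi s\iota$ sends $m_{T,b}$ to $\tau(a-b)m_{T,a,c}$.
- If $i$ is even, choose $v_{n-1}\otimes v_n$. We obtain $\phi_tsF$ and $\phi_tF$ respectively, where $\phi_t=\pi s\iota\pi$ sends $m_{T,c,a}$ to $\tau(b-c)m_{T,b}$.

In both cases $\phi_t$ kills all other basis vectors. As $s^2=1$, the required coefficients are those of $s\phi_t$, respectively $\phi_ts$, in terms of $\phi_t$ and $\phi_{t'}$. Formula (3.4) gives (3.2).

For (4), part (2) gives $f_{[a,y]}E=\Sigma$ and $f_{[y,b]}O=w'_b\sum_{b'}f_{[y,b']}$. The other values of $E$ and $O$ are zero. The first relation in (2.6) now gives the coefficient of $f_{[a',b']}$ in $f_{[a,b]}\sigma_i$ when $b'\ne a$, and the second gives it when $b\ne a'$. Only the diagonal entry at $[y,y]$ remains. It is fixed by $\sigma_iE=E$, which says that the coefficients of the $f_{[a,y]}$ in $f_{[y,y]}\sigma_i$ sum to $1$. ∎

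**Lemma 3.2.** *Let $K$ be a field of characteristic $p$, and let $\zeta\in K\setminus\mathbb Z\cdot1$. Suppose that $h(\nu)<p$ for every vertex $\nu$ on a path of length $k$ and shape $\lambda$. Then Proposition 3.1 specialises at $z=\zeta$ to an absolutely simple module.*

*Proof.* By Sect. 2.1, each weight, difference of contents and value of $\tau$ occurring in a term of (3.1)–(3.3) is a product of factors $(z-m)^{\pm1}$ with $m\in\mathbb Z$, and $m^{\pm1}$ with $0<|m|<p$. So these quantities are defined and non-zero at $\zeta$. The same bounds, applied at the first step where two paths differ, show that their content sequences remain distinct.

By induction, the restriction to $\mathcal A_{k-1}$ is a sum of non-isomorphic absolutely simple modules, one for each penultimate vertex. If $\lambda$ is not new, $e_{k-1}$ has non-zero entries between any two summands. If $\lambda$ is new, the same holds for $\sigma_{k-1}$, by (3.2). ∎

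Suppose that $k<2p$, that is, $\lfloor k/2\rfloor<p$. Taking $K=\mathbb F=\Bbbk(z)$ and $\zeta=z$ gives simple modules $V_k(\lambda)$, with direct sum $V_k$. Their Jucys–Murphy eigenvalues identify them with the cell modules over $\mathbb F$. By (P3),
$$\mathcal A_k\otimes\mathbb F=\prod_\lambda\operatorname{End}_{\mathbb F}V_k(\lambda).\tag{3.5}$$

## 4. A Basis of Divided Differences

Let $\epsilon=z-\delta$ and $\mathcal O=\Bbbk[z]_{(\epsilon)}$, and write $\equiv$ for congruence modulo $\epsilon$. In this section paths have length less than $2p$, and we keep only the vertices of size less than $p$.

A vertex is *inner* unless it is odd of size $p-1$. No neighbour of an inner vertex has been discarded, and all vertices at levels up to $2p-2$ are inner. In characteristic zero every vertex is inner.

**Definition 4.1.** Two vertices of the same parity form a *pair* $(\lambda^-,\lambda)$ if $\lambda^-$ is obtained from $\lambda$ by shortening one row $j$, and $b_0(\lambda^-)\equiv b_j(\lambda)$.

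A *fork* consists of an *upper* edge $\nu$—$\lambda$ and a *lower* edge $\nu$—$\lambda^-$, where $(\lambda^-,\lambda)$ is a pair. Its *apex* is $\nu$.

If $(\lambda^-,\lambda)$ and $(\mu^-,\mu)$ are pairs, edges $\lambda$—$\mu$ and $\lambda^-$—$\mu^-$ of equal residue are *parallel*.

Pairs go back to Martin [M2]. Each pair determines an integer $n$, with $n\cdot1=\delta$, at which $b_0(\lambda^-)=b_j(\lambda)$. At $z=n$ the two vertices have the same set $S$ of distinct bead positions. The marked bead of $\lambda$ is at $Q=b_j(\lambda^-)$, and that of $\lambda^-$ is at $P=b_j(\lambda)$. These are consecutive elements of $S$, and
$$-\ell(\lambda)\le Q<P\le\lambda_1-1.\tag{4.1}$$
In particular $n\ge Q+|\lambda|\ge0$.

For either member $\nu$ of the pair, the marked bead lies in $[-\ell(\nu),-\ell(\nu)+p)$. Hence $\nu$ alone determines $n$. It follows that each vertex $\lambda$ has at most one lower partner $\lambda^-$ and at most one upper partner $\lambda^+$.

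**Lemma 4.2.** *Two edges at $\nu$ have equal residue if and only if they form a fork with apex $\nu$. Such a fork consists of the marked edge and an ordinary edge of content $\equiv z-|\nu|$. The ordinary edge is upper if $\nu$ is odd, and lower if $\nu$ is even. No edge lies in two forks.*

*Proof.* By Sect. 2.1 the ordinary edges at $\nu$ have distinct residues. The marked edge has the same residue as an ordinary edge of content $c$ exactly when $c\equiv z-|\nu|$. This is also the condition for their other ends to form a pair.

Suppose that an edge with odd end $\mu$ lies in a fork at each end. If it is ordinary, then $z-|\mu|\equiv z-|\mu|-1$. If it is marked, an addable and a removable content of $\mu$ are congruent. Both are impossible. ∎

**Lemma 4.3.** *Let $(\lambda^-,\lambda)$ be a pair.*

1. *An edge from $\lambda$ to an inner vertex is parallel to an edge at $\lambda^-$, or forms a fork with an edge at $\lambda^-$ or at $\lambda^+$.*
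2. *If $\lambda$ is inner, an edge at $\lambda^-$ is parallel to an edge at $\lambda$, or forms a fork with an edge at $\lambda$ or at $\lambda^{--}$.*
3. *If $\lambda$ is inner, neither $\lambda$ nor $\lambda^-$ is an apex. An edge at $\lambda$ and an edge at $\lambda^-$ of equal residue are then parallel or form a fork.*
4. *Parallel edges lie in no fork.*

*Proof.* Put $z=n$. An edge at either vertex moves a bead from $y\in S$ to $y'=y\pm1$, the sign being fixed by the parity. If $y'\notin S$, the move is possible at both vertices and gives parallel edges. If $y'\in S$, it is possible exactly when one of the beads at $y,y'$ is marked. Then $\{y,y'\}$ is $\{Q,P\}$, $\{Q-1,Q\}$ or $\{P,P+1\}$. These give forks on $(\lambda^-,\lambda)$, $(\lambda,\lambda^+)$ and $(\lambda^{--},\lambda^-)$ respectively. The hypotheses ensure that the vertices named have size less than $p$. This proves (1) and (2).

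By (4.1), the contents of all these moves lie in $[-\ell(\lambda),\lambda_1-1]$ if $\lambda$ is even, and in $[-\ell(\lambda),\lambda_1]$ if $\lambda$ is odd. For inner $\lambda$ this interval has at most $p$ elements. So the residue determines the move, and (3) follows.

For (4), part (3) leaves only the case where the odd ends form a pair $(\lambda^-,\lambda)$ with $\lambda$ not inner. Then $\lambda$ has a single edge, of residue $Q+1$. A fork with apex $\lambda^-$ has residue $P+1$, and $0<P-Q<p$. ∎

We now rescale the seminormal basis. For a step $\lambda\to\nu$, let
$$\kappa(\lambda\to\nu)=\begin{cases}\epsilon,&\text{if the edge is ordinary, of content}\equiv z-|\nu|,\text{ and }\nu\text{ is even},\\-\epsilon^{-1},&\text{if the edge is ordinary, of content}\equiv z-|\nu|,\text{ and }\nu\text{ is odd},\\1,&\text{otherwise.}\end{cases}$$
Let $\kappa_t$ be the product of these factors over the steps of $t$, and put $\tilde f_t=\kappa_tf_t$. For adjacent vertices, define
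$$U(\lambda,\mu)=\frac{1}{\kappa(\lambda\to\mu)\kappa(\mu\to\lambda)}\times\begin{cases}w(\lambda,\mu),&\lambda\text{ odd},\\1,&\lambda\text{ even}.\end{cases}$$
If $t$ has length $k-1$ and shape $\lambda$, formula (3.1) becomes
$$\tilde f_{t\mu\lambda}\,e_k=U(\mu,\lambda)^{-1}\sum_\nu U(\lambda,\nu)\tilde f_{t\nu\lambda}.\tag{4.2}$$

**Lemma 4.4.** *(1) If an edge $\lambda$—$\mu$ has inner ends and lies in no fork, then $U(\lambda,\mu)$ is a unit of $\mathcal O$. If it is parallel to $\lambda^-$—$\mu^-$, then $U(\lambda,\mu)\equiv U(\lambda^-,\mu^-)$.*

*(2) For a fork on $(\lambda^-,\lambda)$ with apex $\nu$, there are units $\xi\equiv\xi'$ and $\eta\equiv\eta'$ such that*
$$U(\nu,\lambda)=\xi,\qquad U(\nu,\lambda^-)=\epsilon^{-1}\xi',\qquad U(\lambda,\nu)=-\epsilon\eta,\qquad U(\lambda^-,\nu)=\eta'.$$

*Proof.* (1) Consider the first formula in (2.3). By Lemma 4.2, a factor of the denominator vanishes at $\delta$ only if the edge lies in a fork with odd apex. A factor of the numerator vanishes only if it lies in a fork with even apex. So $w$ is a unit, and its reduction is the corresponding residue of the reduced function $W$. By (2.1), that function is the same for both members of a pair.

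(2) Let $x,x'$ be the contents of the upper and lower edges, and $w,w'$ their weights. Then $x-x'=\pm\epsilon$. If $\nu$ is odd, $W_\nu=H(u)/((u-x)(u-x'))$, where no zero or pole of $H$ is congruent to $x$. Hence $\epsilon w\equiv-\epsilon w'$ are units, and the four values of $U$ are $-\epsilon w,\ w',\ -\epsilon,\ 1$.

If $\nu$ is even, the same argument applies to $W_\nu^{-1}$. Hence $w/\epsilon\equiv-w'/\epsilon$ are units, and the four values are $1,\ \epsilon^{-1},\ w,\ w'/\epsilon$. ∎

Next we reflect paths, in the manner of [MW, BDE]. Let $t$ have length $k$. Suppose that, for some $m<k$, replacing $t(i)$ by $t(i)^-$ for all $i>m$ gives a path with the same residues. We call this path $t^-$.

The $(m+1)$st steps of $t$ and $t^-$ form a fork with apex $t(m)$, and their later steps are parallel. Thus step $m+1$ is the last step of $t$ lying in a fork, and $t^-$ is unique. Define $t^+$ in the same way. We call $t$ *permissible* if $t^+$ does not exist.

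**Lemma 4.5.** *Let $t$ have shape $\lambda$.*

1. *At most one of $t^-$ and $t^+$ exists. If $\lambda^-$ exists, exactly one does.*
2. *There is a permissible path of shape $\lambda$ at each level where $\lambda$ occurs, with one exception. If $\delta=0$ and $\lambda$ is the even vertex $\emptyset$, no path of positive length and shape $\lambda$ is permissible.*

*Proof.* (1) The last step lying in a fork cannot be both upper and lower. Now suppose that $\lambda^-$ exists, and write $t=s\lambda$, where $s$ has shape $\mu$. By Lemma 4.3(1), we are done unless the last step is parallel to $\mu^-$—$\lambda^-$. In that case $s^-$ or $s^+$ exists, by induction. If $s^-$ exists, then $t^-=s^-\lambda^-$. If $s^+$ exists, Lemma 4.3(2),(4) applied to $(\mu,\mu^+)$ gives $t^+=s^+\lambda^+$.

(2) Paths of new shape are permissible. Let $t$ be permissible, and let $\mu$ be a neighbour of $\lambda$ not adjacent to $\lambda^+$. If $(t\mu\lambda)^+$ existed, the edge $\lambda$—$\mu$ would be a parallel edge. It would then lie in no fork, and $t^+$ would exist. So $t\mu\lambda$ is permissible.

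A pair has at most one common neighbour. Hence $\mu$ can be found unless $\lambda$ has a single neighbour, which is adjacent to $\lambda^+$. This is the stated exception, and there $(s\lambda)^+=s\lambda^+$ for every $s$. ∎

An interval $[a,b]$, with $b\ge a+2$, is an *upper excursion* of $t$ if replacing $t(i)$ by $t(i)^-$ for $a<i<b$ gives a path with the same residues. We call this replacement *reflection*. Lower excursions are defined using $t(i)^+$.

The first step of an excursion leaves the apex of a fork along an edge of that fork, and the last step enters an apex in the same way. The steps between lie in no fork. So distinct excursions share no step, and reflecting one does not affect the others. Write $s\le t$ if $s$ is obtained by reflecting some upper excursions of $t$, and let $d(s,t)$ be their number.

**Definition 4.6.** For each path $t$, let
$$g_t=\sum_{s\le t}\epsilon^{-d(s,t)}\kappa_sf_s.$$

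These vectors form a basis of $V_k$, since Möbius inversion gives
$$\tilde f_t=\sum_{s\le t}(-\epsilon)^{-d(s,t)}g_s.\tag{4.3}$$

## 5. Main Results

For paths $s,t$ of the same shape, define $G_{st}$ by $g_uG_{st}=\delta_{us}g_t$. Any term indexed by a non-existent path is zero. Put
$$\psi_{st}=\begin{cases}G_{st}+G_{s^-t^-},&\text{if }s\text{ and }t\text{ are permissible},\\G_{st},&\text{if }s\text{ is permissible and }t\text{ is not},\\\epsilon G_{st},&\text{if }s\text{ is not permissible}.\end{cases}$$

**Theorem 5.1.** *Let $\lfloor k/2\rfloor<p$ and let $\delta\in\Bbbk$ be arbitrary. Under (3.5), the elements $\psi_{st}$ form an $\mathcal O$-basis of $\mathcal A_k\otimes\mathcal O$. They therefore specialise to a basis of $A_k(\delta)$.*

Write $s\le_it$ if $s\le t$ and each reflected excursion contains one of the steps $i-1,i,i+1$. A path has at most two excursions containing one of these steps.

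**Theorem 5.2.** *Let $\lfloor k/2\rfloor<p$, let $\delta\in\Bbbk$ be arbitrary, and let $\lambda$ be a shape at level $k$.*

*(1) The vectors $g_t$ of shape $\lambda$ specialise to a basis of the cell module $\Delta_k(\lambda)$ of $A_k(\delta)$. For $a=e_i$ or $\sigma_i$, write $f_ua=\sum_va(u,v)f_v$ as in (3.1)–(3.3). The coefficient of $g_s$ in $g_ta$ is the value at $z=\delta$ of*
$$\sum_{u\le_it}\ \sum_{s\le_iv}(-1)^{d(s,v)}\,\epsilon^{-d(u,t)-d(s,v)}\,\frac{\kappa_u}{\kappa_v}\,a(u,v).\tag{5.1}$$
*This sum over $u$ and $v$ has at most sixteen terms and is regular at $\delta$.*

*(2) If step $i$ lies in an upper excursion of $t$, with reflection $t'$, then*
$$g_tx_i=x_t(i)\,g_t+\frac{x_{t'}(i)-x_t(i)}{\epsilon}\,g_{t'},$$
*and the last coefficient is $0$ or $\pm1$. Otherwise $g_tx_i=x_t(i)g_t$.*

*(3) For every simple module $L_k(\lambda)$, representing matrices are obtained from (1) and (2) by keeping the rows and columns indexed by permissible paths.*

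The last theorem holds in every characteristic. If $\lambda$ is new, $L_k(\lambda)$ is a module for the symmetric group. It is then calibrated exactly when it is completely splittable, and these modules are classified in [Kl, Ru]. We treat all the other simple modules.

**Theorem 5.3.** *Let $\Bbbk$ and $\delta$ be arbitrary. Let $L_k(\lambda)$ be a simple $A_k(\delta)$-module with $l=\lfloor k/2\rfloor-|\lambda|\ge1$.*

*(1) Suppose that $\delta=n\cdot1$ for some integer $n\ge0$, and take the least such $n$. Then $L_k(\lambda)$ is calibrated if and only if $\lambda$ is $n$-admissible, that is,*
$$|\lambda|+\lambda_1\le n\quad(k\text{ even}),\qquad|\lambda|+\lambda_1\le n-1\quad(k\text{ odd}).$$

*(2) For every other $\delta$, the module $L_k(\lambda)$ is calibrated if and only if*
$$h(\lambda)+l<p\qquad\text{or}\qquad h(\lambda)+\lceil k/2\rceil<2p.\tag{5.2}$$

*In each calibrated case, Proposition 3.1 at $z=\delta$ is a seminormal form for $L_k(\lambda)$. In (1) only the paths with $n$-admissible vertices are retained.*

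### 5.1. Proof of Main Results

Until the proof of Theorem 5.3, the conventions of Sect. 4 are in force. Write $A_k=\mathcal A_k\otimes\mathcal O$. Let $M_k$ be the $\mathcal O$-span of the $g_t$ of length $k$, and define $g_t\theta=g_{t^-}$. All maps act on the right.

For $l$ and $m$ of the same parity, let $B_{l,m}$ consist of the shape-preserving $\mathcal O$-linear maps $a:M_l\to M_m$ with $\theta a\equiv a\theta$. Such maps are closed under composition. Put $B_k=B_{k,k}$. We shall prove that $A_k=B_k$.

**Lemma 5.4.** *The elements $\psi_{st}$, with $s$ of length $l$ and $t$ of length $m$, form an $\mathcal O$-basis of $B_{l,m}$.*

*Proof.* By Lemma 4.5(1), for each pair the map $t\mapsto t^-$ is a bijection from the permissible paths of shape $\lambda$ to the non-permissible paths of shape $\lambda^-$. Hence $\sum a_{st}G_{st}$, with $a_{st}\in\mathcal O$, commutes with $\theta$ modulo $\epsilon$ exactly when two conditions hold. First, $a_{s^-t^-}\equiv a_{st}$ whenever $s^-$ and $t^-$ exist. Second, $a_{st}\equiv0$ whenever $t$ is permissible and $s$ is not. The $\psi_{st}$ are a basis of the solutions. ∎

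**Lemma 5.5.** *$B_k\subseteq B_{k+1}$.*

*Proof.* Fix a step $\mu\to\lambda$. Define linear maps on $V_k(\mu)$ by $\tilde f_t\cdot\lambda=\tilde f_{t\lambda}$ and $g_t\circ\lambda=g_{t\lambda}$. The first commutes with $\mathcal A_k\otimes\mathbb F$. The paths $t$ and $t^-$ have the same excursions, so Definition 4.6 gives
$$v\circ\lambda=\begin{cases}v\cdot\lambda+\epsilon^{-1}(v\theta)\cdot\lambda,&\text{if the step is the upper edge of a fork with apex }\lambda,\\v\cdot\lambda,&\text{otherwise}.\end{cases}\tag{5.3}$$
Let $a\in B_k$. In the second case $(v\circ\lambda)a=(va)\circ\lambda$. In the first case there is an extra term $(\epsilon^{-1}v(\theta a-a\theta))\circ\lambda$. Thus $a$ preserves $M_{k+1}$.

If the step lies in a fork with apex $\lambda$, then $\theta$ kills both $v\circ\lambda$ and $(v\circ\lambda)a$. Otherwise $(v\circ\lambda)\theta$ is $v\circ\lambda^-$, $(v\theta)\circ\lambda^-$ or $0$, and the choice depends only on the step. The steps into $\lambda^-$ which occur here fall under the second case of (5.3), by Lemmas 4.2 and 4.3(4). Hence $\theta a\equiv a\theta$ on $M_{k+1}$. ∎

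Define $\cup:V_{k-1}\to V_{k+1}$ and $\cap:V_{k+1}\to V_{k-1}$ as follows. For $t$ of length $k-1$ and shape $\lambda$, put
$$\tilde f_t\cup=\sum_\mu U(\lambda,\mu)\tilde f_{t\mu\lambda},\qquad\tilde f_{t\mu\lambda'}\cap=\delta_{\lambda\lambda'}\,U(\mu,\lambda)^{-1}\tilde f_t.$$
By (4.2), $e_k=\cap\cup$.

**Lemma 5.6.** *$\cup\in B_{k-1,k+1}$ and $\cap\in B_{k+1,k-1}$.*

*Proof.* Let $t$ have shape $\lambda$. Lemma 4.4 and (5.3) give the following table, according to the type of the edge $\lambda$—$\mu$.

| Type | Contribution to $g_t\cup$ | Values of $\cap$ |
|---|---|---|
| (a) in no fork | $U(\lambda,\mu)g_{t\mu\lambda}$ | $g_{t\mu\lambda}\mapsto U(\mu,\lambda)^{-1}g_t$ |
| (b) both edges of a fork on $(\mu^-,\mu)$ with apex $\lambda$ | $\xi g_{t\mu\lambda}+\frac{\xi'-\xi}{\epsilon}g_{t\mu^-\lambda}$ | $g_{t\mu^-\lambda}\mapsto g_t/\eta'$, $\quad g_{t\mu\lambda}\mapsto\frac{\eta-\eta'}{\epsilon\eta\eta'}g_t$ |
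| (c) lower edge of a fork with apex $\mu$ | $\eta'g_{t\mu\lambda}$ | $g_{t\mu\lambda}\mapsto\epsilon g_t/\xi'$, $\quad g_{t\mu\lambda^+}\mapsto0$ |
| (d) upper edge of a fork with apex $\mu$ | $\eta(g_{t^-\mu\lambda}-\epsilon g_{t\mu\lambda})$ | $g_{t\mu\lambda}\mapsto g_t/\xi$, $\quad g_{t\mu\lambda^-}\mapsto g_{t^-}/\xi'$ |

The last column lists all paths whose last two residues agree, and $\cap$ kills all other $g_s$. Every coefficient lies in $\mathcal O$.

We compare $g_t\cup\theta$ with $g_{t^-}\cup$. Both vanish if $\lambda^-$ does not exist. Otherwise, by Lemma 4.3, type (b) occurs at neither $\lambda$ nor $\lambda^-$, and parallelism matches the edges of type (a) at these two vertices. Their contributions are congruent by Lemma 4.4(1). Modulo $\epsilon$, the only other contribution to $g_t\cup\theta$ is $\eta g_{t^-\mu\lambda^-}$, from (d). Since $t^{--}$ does not exist, the only other contribution to $g_{t^-}\cup$ is $\eta'g_{t^-\mu\lambda^-}$, from (c) for the same fork. These are congruent.

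Finally, $\theta$ preserves residues, so we need only compare $\theta\cap$ and $\cap\theta$ on the vectors in the last column. In (a) they give congruent multiples of $g_{t^-}$. On $g_{t\mu\lambda}$ in (d) they give $g_{t^-}/\xi'$ and $g_{t^-}/\xi$. On all the remaining vectors both are congruent to zero. ∎

**Lemma 5.7.** *$B_ke_kB_k$ is the set $J$ of elements of $B_{k+1}$ which vanish on the new shapes.*

*Proof.* We first show that
$$\cup B_k=B_{k-1,k+1},\qquad B_k\cap=B_{k+1,k-1}.\tag{5.4}$$
The inclusions $\subseteq$ follow from Lemmas 5.5 and 5.6. For equality we compute determinants.

Put $\chi(t)=0$ if $t$ is permissible and $\chi(t)=1$ otherwise. For a path $t\mu$ whose last step $\lambda\to\mu$ has inner ends, put
$$D(t\mu)=\operatorname{val}_\epsilon U(\lambda,\mu)+\chi(t\mu)-\chi(t).$$
We evaluate $D$ using Lemmas 4.3 and 4.4.

- In type (a), $\chi(t\mu)=\chi(t)$, so $D=0$.
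- In type (b), $\chi(t)=0$, while $\chi(t\mu)$ is $0$ for the upper edge and $1$ for the lower edge. Again $D=0$.
- In types (c) and (d), $\chi(t\mu)=0$. So $D=-\chi(t)$ in (c), and $D=1-\chi(t)$ in (d).

The bijection $t\mapsto t^-$ cancels the contributions of (d) against those of (c). Therefore $D$ sums to zero over the paths of any fixed length and inner shape.

Let $E_{st}$ be the matrix units for the basis $\tilde f_t$. The change of basis from $\psi_{st}$ to $\epsilon^{\chi(s)}E_{st}$ has determinant $1$, by the definition of $\psi_{st}$ and by (4.3). For $t$ of length $k-1$ and shape $\lambda$, and $s$ of length $k$ and shape $\mu$,
$$\cup E_{t\mu,s}=U(\lambda,\mu)E_{t,s\lambda},\qquad E_{s,t\mu}\cap=U(\mu,\lambda)^{-1}E_{s\lambda,t}.$$
So the maps $b\mapsto\cup b$ and $b\mapsto b\cap$ have monomial matrices in the bases $\epsilon^{\chi(s)}E_{st}$. Their determinants have valuations $\sum_{s,t}D(t\mu)=0$ and $-\sum_{s,t}D(s\lambda)=0$. This proves (5.4).

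It follows that $B_ke_kB_k=B_{k+1,k-1}B_{k-1,k+1}\subseteq J$. Conversely, $J$ is spanned by the $\psi_{st}$ whose shape $\lambda$ is not new. If there is a permissible path $u$ of length $k-1$ and shape $\lambda$, then $\psi_{st}=\psi_{su}\psi_{ut}$. Otherwise $s$ is not permissible, by Lemma 4.5(2), and $\psi_{st}=\psi_{s^+u^+}\psi_{ut}$ for any $u$ of length $k-1$ and shape $\lambda$. ∎

*Proof of Theorem 5.1.* By Lemma 5.4 we must show that $A_k=B_k$. This is clear for $k\le1$. Assume it for $k$, where $k+1<2p$.

Let $\operatorname{pr}$ denote the projection of (3.5), at level $k+1$, onto the factors of new shape. By Lemma 5.7, $J=A_ke_kA_k$. By (P2), $A_{k+1}/J$ is torsion free. Hence $J$ is the kernel of $\operatorname{pr}$ on both $A_{k+1}$ and $B_{k+1}$.

Let $C$ be the intersection of these two algebras. It suffices to show that $\operatorname{pr}(C)$ contains every $G_{st}$ of new shape. Indeed, these span a maximal order, which must then equal both $\operatorname{pr}(A_{k+1})$ and $\operatorname{pr}(B_{k+1})$. As $J\subseteq C$, it follows that $A_{k+1}=C=B_{k+1}$.

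**Step 1.** Let $t$ have new shape. We claim that the only other path with the same residues is $t^-$, if this exists. Let $t_0$ be $t$ without its last step. By induction, such a path extends $t_0$ or $t_0^-$. In the first case the claim follows from Lemma 4.2, since $t^+$ does not exist. In the second it follows from Lemma 4.3(3), since $t_0^-$ cannot be extended to a path of new shape.

Thus $t$ and $t^-$ have no excursions. We have $g_t=\kappa_tf_t$ and $g_{t^-}=\kappa_tf_{t^-}$, because $\kappa=1$ on the steps where they differ. So $\psi_{tt}$ is the projection onto a full residue class of seminormal vectors. Such a projection is a polynomial over $\mathcal O$ in the $x_i$ [Mt, Lemma 4.2]. Hence $\psi_{tt}\in C$.

If $s=s_0\lambda$ and $t=t_0\lambda$ have the same penultimate vertex, then $G_{st}=\operatorname{pr}(\psi_{s_0t_0}\psi_{tt})\in\operatorname{pr}(C)$.

**Step 2.** It remains to connect distinct penultimate vertices. In this case $k+1=2r$, and $\lambda\vdash r$ has two removable nodes, of contents $a$ and $c$. Put $b=z-r+1$. Choose paths $s,t$ of shape $\lambda$ which agree up to level $k-2$, and whose last contents are $(a,b,c)$ and $(c,b,a)$. Then $A_{k+1}$ contains
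$$\psi_{ss}\sigma_k\psi_{tt}=\frac{\kappa_s}{\kappa_t}\Big(\sigma_k(s,t)\,G_{st}+\sigma_k(s^-,t^-)\,G_{s^-t^-}\Big).\tag{5.5}$$
By (3.2) and the definition of $\kappa$,
$$\sigma_k(s,t)=\tau(c-a)\,\frac{a-b+1}{a-b}\,\frac{c-b}{c-b+1},\qquad\frac{\kappa_s}{\kappa_t}=\frac{\epsilon^{[a\equiv b]}\,\epsilon^{[c\equiv b-1]}}{\epsilon^{[c\equiv b]}\,\epsilon^{[a\equiv b-1]}},$$
where a bracket is $1$ if its condition holds and $0$ otherwise. Since $2\le|c-a|\le r-1$, the coefficient of $G_{st}$ in (5.5) is a unit. The same holds with $s$ and $t$ exchanged. If $\lambda^-$ does not exist, both elements lie in $C$ and we are done.

Suppose that $\lambda^-$ exists. Then $\lambda$ is not an apex, so $a,c\not\equiv b-1$. As $a\not\equiv c$, we may choose the notation so that $c\not\equiv b$. We claim that
$$\sigma_k(s^-,t^-)/\sigma_k(s,t)\equiv1.\tag{5.6}$$

*Case 1: $a\equiv b$.* Then $b=a+\epsilon$. By Step 1, $s^-$ and $t^-$ are the paths which agree with $s$ up to level $k-2$ and have last contents $(a,a,c)$ and $(c,b,b)$. The first line of (3.3), with $y=c$, gives $\sigma_k(s^-,t^-)=-\epsilon^{-1}$. On the other hand,
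$$\sigma_k(s,t)=-\epsilon^{-1}(1-\epsilon)\,\tau(c-a)/\tau(c-a-\epsilon).$$
This proves (5.6).

*Case 2: $a\not\equiv b$.* We first check that $s^-$ and $t^-$ agree up to level $k-2$. This is clear if $s(k-2)^-$ does not exist. If it does, step $k-1$ of $s$ is a parallel edge, by Lemmas 4.2 and 4.3(1). So neither $s(k-2)$ nor $s(k-1)$ is an apex. Also, the last step lies in no fork with apex $s(k)$, because $c\not\equiv b$. Therefore $s^-$ branches from $s$ before level $k-2$. The same holds for $t$, and the agreement follows.

The last three residues of $s^-$ are distinct, so $\sigma_k(s^-,t^-)$ is given by (3.2). It is the same expression as $\sigma_k(s,t)$, evaluated at congruent contents. All its factors are units, and (5.6) follows.

By (5.6), the element (5.5) is a unit multiple of $\psi_{st}$ modulo $J$. So $\psi_{st}\in C$. For the opposite direction, write $\psi_{tt}\sigma_k\psi_{ss}=\gamma G_{ts}+\gamma'G_{t^-s^-}$, where $\gamma$ is a unit. Multiplying on the left by $\psi_{st}$ and subtracting $\gamma\psi_{ss}$ shows that $(\gamma'-\gamma)G_{s^-s^-}$ lies in $A_{k+1}$. It therefore lies in $J$, so $\gamma'\equiv\gamma$. Hence $\psi_{ts}\in C$ as well. ∎

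*Proof of Theorem 5.2.* (1) Let $M$ be the $\mathcal O$-span of the $g_t$ of shape $\lambda$, of rank $d$. By Theorem 5.1 it is an $A_k$-module. The cell ideals of $A_k$ are pure, so each is the intersection of $A_k$ with a sum of factors of (3.5). As $\lambda^-$ is above $\lambda$ in the cell order, each is spanned by the $\psi_{st}$ of the corresponding shapes.

The cell layer at $\lambda$ is therefore isomorphic to $M^{\oplus d}$. It is also isomorphic to $\Delta^{\oplus d}$, where $\Delta$ is the cell module over $\mathcal O$. Embed $\Delta$ in $V_k(\lambda)$ so that $\Delta\subseteq M$ and $\Delta\not\subseteq\epsilon M$. Every homomorphism $\Delta\to M$ is then a scalar in $\mathcal O$, so the isomorphism forces $\Delta=M$.

Definition 4.6 and (4.3) give (5.1) with $\le$ in place of $\le_i$. Call an excursion *remote* if it contains none of the steps $i-1,i,i+1$. In a non-zero term, $u$ and $v$ agree outside levels $i-1$ and $i$, and $\kappa_ua(u,v)/\kappa_v$ depends only on those three steps. So a remote excursion can be reflected in a non-zero term only if it is upper in $t$ and lower in $s$. If there is no such excursion, the two sums coincide. If there is one, reflecting it in both $u$ and $v$ is a sign-reversing involution on the terms. The full sum is then zero, and so is each term of (5.1).

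(2) This follows from Definition 4.6 and Proposition 3.1(1).

(3) By Theorem 5.1, the non-permissible vectors span a submodule of $M/\epsilon M$. Any vector outside it generates $M/\epsilon M$, on applying the $\psi_{st}$ with $s$ permissible. By Lemma 4.5(2) and (P4), this submodule is proper exactly when $\lambda$ labels a simple module. It is then the unique maximal submodule. ∎

For Theorem 5.3 we return to the whole branching graph. A *weight* of a module is a sequence of simultaneous eigenvalues of the $x_i$. Every weight of $L_k(\lambda)$ is the residue sequence of a path of shape $\lambda$.

Call a vertex $\nu$ *singular* if, at $z=\delta$, the function $W_\nu$ (for $\nu$ odd) or $W_\nu^{-1}$ (for $\nu$ even) has a multiple pole. The next lemma uses the central series of [E2, Sect. 6], which go back to Nazarov [Na].

**Lemma 5.8.** *Let $L_k(\lambda)$ be simple, with $\lambda$ not new. Suppose that a path through a singular vertex has a weight of $L_{k-2}(\lambda)$ as its residue sequence. Then $L_m(\lambda)$ is not calibrated for $m=k,k+2,\dots$.*

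*Proof.* Let $\nu$ be the singular vertex, at level $j-1$. Put
$$\mathbf W(u)=\frac{u-z}{u(u-z-1)}\prod_{i<j}\left(\frac{(u-x_i)^2}{(u-x_i)^2-1}\right)^{(-1)^i}.$$
This series in $u^{-1}$ has coefficients in $\mathbb Z[z,x_1,\dots,x_{j-1}]$. By (2.2), (2.4) and (3.1),
$$e_j(u-x_j)^{-1}e_j=\begin{cases}e_j\mathbf W(u),&j\text{ even},\\e_j(u-1-\mathbf W(u)^{-1}),&j\text{ odd}.\end{cases}$$
This holds over $\mathbb Q(z)$ by (3.5). Hence it holds in $\mathcal A_k$, and in $A_k(\delta)$.

Choose an eigenvector $v$ of the given weight in $L_k(\lambda)e_{k-1}\cong L_{k-2}(\lambda)$. Put $v'=ve_{k-2}\cdots e_j\in L_k(\lambda)e_j$. Then $v'e_{j+1}\cdots e_{k-1}=v$, so $v'\ne0$. Also $v'\mathbf W(u)=W_\nu(u)v'$. It follows that $v'(u-x_j)^{-1}e_j$ has a multiple pole, so $x_j$ is not diagonalisable on $L_k(\lambda)$. By (P4), the same is true on $L_m(\lambda)$. ∎

*Proof of Theorem 5.3.* Write $h=h(\lambda)$.

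**Sufficiency.** In (1), the last assertion of Proposition 3.1 provides a simple calibrated module $N_k$. In (2) with $p=\infty$, there are no pairs. So $g_t=f_t$, and Theorem 5.2 applies.

In (2) with $p<\infty$, let $\nu$ be a vertex on a path of length $k$ and shape $\lambda$. At least $h(\nu)-h$ nodes must be removed after $\nu$. The whole path removes at most $l$ nodes. Moreover, $\nu$ occurs at a level at least $2h(\nu)$, so at most $\lceil k/2\rceil-h(\nu)$ odd steps follow it. Thus
$$h(\nu)\le h+l,\qquad2h(\nu)\le h+\lceil k/2\rceil.$$
Condition (5.2) gives $h(\nu)<p$, and Lemma 3.2 provides a simple calibrated module $N_k$. This argument also applies when $l=0$.

We identify $N_k$. For $l\ge1$, formula (3.1) gives $N_ke_{k-1}\cong N_{k-2}$. For $l=0$, the module $N_k$ is a simple module for the symmetric group whose weights come from standard $\lambda$-tableaux. As $h<p$, the partition $\lambda$ is a $p$-core and is alone in its block. Hence $N_k\cong L_k(\lambda)$, by (P4) and induction.

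**Necessity in (1).** Suppose that $\lambda$ is not $n$-admissible. Take any weight of $L_{k-2l}(\lambda)$, and a path of shape $\lambda$ affording it. At $z=n$, the integer $b_0-b_1$ starts at $n+1$, changes by at most one at each step, and ends non-positive. Let $\nu$ be the first vertex where it is zero.

If $\nu$ is odd, $u-b_0-1$ occurs twice in the denominator of $W_\nu$. If $\nu$ is even, a node has just been added to its first row, so $u-b_0$ occurs twice in the numerator. In both cases $h(\nu)\le|\nu|\le n<p$, so these factors do not cancel. Thus $\nu$ is singular, and Lemma 5.8 applies.

**Necessity in (2).** Suppose that (5.2) fails. Then $p<\infty$ and $\delta\notin\mathbb F_p$. Any odd vertex $\nu$ with $h(\nu)=p-1$ is singular, because its extreme addable contents differ by $p$ and are congruent to no zero of $W_\nu$. If $h\ge p$, every path of shape $\lambda$ passes through such a vertex, and Lemma 5.8 applies.

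Let $h<p$. By Lemma 5.8, we may take $k$ least in its parity class such that (5.2) fails; then $l\ge p-h\ge1$. By sufficiency, every path of length $k-2$ and shape $\lambda$ gives a weight of $L_{k-2}(\lambda)$.

Choose a hook $\nu$ of size $p-1$ containing the first row and first column of $\lambda$. A path can reach the odd vertex $\nu$ at level $2p-1$. Between there and level $k-2$, the numbers of even and odd steps are
$$\lfloor k/2\rfloor-p\ \ge\ |\lambda|-h\qquad\text{and}\qquad\lceil k/2\rceil-1-p\ \ge\ p-1-h.$$
These suffice to add the nodes of $\lambda\setminus\nu$ and to remove those of $\nu\setminus\lambda$, and the two processes are independent. So a path of length $k-2$ and shape $\lambda$ passes through $\nu$. Lemma 5.8 completes the proof. ∎

## 6. Central Elements

Put
$$\Phi(u)=\prod_{i\le k,\ i\text{ odd}}(u-x_i)\prod_{i\le k,\ i\text{ even}}(u-x_i)^{-1}.$$
After a shift of $u$, its coefficients are the elementary supersymmetric polynomials in the normalised Jucys–Murphy elements of [Cr].

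**Theorem 6.1.** *In characteristic zero, the coefficients of $\Phi(u)$ generate the centre of $A_k(\delta)$, for all $k$ and $\delta$. The dimension of the centre is the number of partitions of size at most $\lfloor k/2\rfloor$.*

*Proof.* The pairs divide the shapes at level $k$ into chains. By Theorem 5.1, the centre $Z$ of $\mathcal A_k\otimes\mathcal O$ consists of the tuples of scalars in $\mathcal O$, indexed by the shapes, which are constant modulo $\epsilon$ on each chain.

The idempotents $\psi_{tt}$, for $t$ permissible, sum to $1$. A central element of $A_k(\delta)$ commutes with them, so it has the form $\sum_t(c_t\psi_{tt}+c'_t\psi_{t^-t^-})$. Commuting with $\psi_{st}$, for $s,t$ permissible, shows that $c_t$ and $c'_t$ depend only on the shape. Commuting with $\psi_{st^-}$, for $s$ permissible, shows that $c_t$ depends only on the chain. The dimension of the centre is therefore at most the number of chains plus the number of pairs, which is the number of shapes. Since $Z$ is pure and has this rank, the centre is $Z/\epsilon Z$.

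Put $m_\lambda=z-b_0(\lambda)\in\mathbb Z_{\ge0}$. The series $\Phi$ acts on $V_k(\lambda)$ as
$$\Phi_\lambda(u)=\prod_{0\le j<m_\lambda}(u-z+j)\prod_{\alpha\in\lambda}(u-c(\alpha))^{-1}.$$
So its coefficients generate an $\mathcal O$-subalgebra $Z'$ of $Z$.

The ratio $\Phi_\lambda(u+1)/\Phi_\lambda(u)$ determines the multiset of beads of $\lambda$, also at $z=\delta$. Two shapes with the same multiset at $z=\delta$ differ only in which bead is marked, so they lie in one chain. Thus $Z'$ separates the chains modulo $\epsilon$, and it contains the idempotent of each chain.

Fix a chain, and let $\bar\Phi$ be the common reduction of its $\Phi_\lambda$. Modulo $\epsilon^2$,
$$\Phi_\lambda=\bar\Phi\cdot\Big(1-\epsilon\sum_{0\le j<m_\lambda}\frac1{u-\delta+j}\Big).$$
The integers $m_\lambda$ on the chain are distinct, so the non-empty sums here are linearly independent. Hence the coefficients of $\Phi$, together with $1$ and $\epsilon$, span this component of $Z/\epsilon Z$. Nakayama's lemma gives $Z'=Z$. ∎

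## 7. Tables of Representing Matrices

We illustrate Theorem 5.2 for $k=4$ and $\lambda=(1)$. The paths $t_1,t_2,t_3$ have contents
$$(z,z,z,0),\qquad(z,0,0,0),\qquad(z,0,z-1,z-1).$$
The matrices for this module in [E2, Sect. 8] have poles at $z=0$ and $z=1$.

For $\delta=0$, the path $t_2$ has the upper excursion $[1,3]$, and
$$g_1=f_1,\qquad g_2=(f_1-f_2)/\epsilon,\qquad g_3=f_3.$$
For $\delta=1$, the path $t_3$ has the upper excursion $[2,4]$, and
$$g_1=\epsilon f_1,\qquad g_2=\epsilon^2f_2,\qquad g_3=\epsilon(f_2+f_3).$$
Row $j$ of each matrix gives the image of $g_j$.

$$\begin{array}{c|cccc}
&e_1&e_2&e_3&\sigma_3\\\hline
\delta=0&\begin{bmatrix}0&0&0\\1&0&0\\0&0&0\end{bmatrix}&\begin{bmatrix}1&1&0\\0&0&0\\0&0&0\end{bmatrix}&\begin{bmatrix}0&0&0\\1&0&1\\0&0&0\end{bmatrix}&\begin{bmatrix}1&0&1\\0&1&-1\\0&0&-1\end{bmatrix}\\
\delta=1&\begin{bmatrix}1&0&0\\0&0&0\\0&0&0\end{bmatrix}&\begin{bmatrix}1&1&0\\0&0&0\\1&1&0\end{bmatrix}&\begin{bmatrix}0&0&0\\0&0&1\\0&0&1\end{bmatrix}&\begin{bmatrix}0&0&1\\1&1&-1\\1&0&0\end{bmatrix}
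\end{array}$$

For $\delta=0$ only $t_1$ and $t_2$ are permissible, so $L_4((1))$ is given by the upper left $2\times2$ blocks. For $\delta=1$ all three paths are permissible and the module is simple. By Theorem 5.3, neither simple module is calibrated.

## References

[BDE] C. Bowman, M. De Visscher and J. Enyang, *Simple modules for the partition algebra and monotone convergence of Kronecker coefficients*, arXiv:1607.08495.

[BV] J. Brundan and M. Vargas, *A new approach to the representation theory of the partition category*, arXiv:2107.05099.

[CO] J. Comes and V. Ostrik, *On blocks of Deligne's category Rep$(S_t)$*, Adv. Math. 226 (2011).

[Cr] S. Creedon, *The center of the partition algebra*, arXiv:2005.00600.

[CD] S. Creedon and M. De Visscher, *Defining an affine partition algebra*, arXiv:2110.08652.

[E1] J. Enyang, *Jucys–Murphy elements and a presentation for partition algebras*, J. Algebraic Combin. 37 (2013).

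[E2] J. Enyang, *A seminormal form for partition algebras*, arXiv:1102.2047.

[FGR] V. Futorny, D. Grantcharov and L. E. Ramirez, *Singular Gelfand–Tsetlin modules of $\mathfrak{gl}(n)$*, Adv. Math. 290 (2016).

[GG] F. M. Goodman and J. Graber, *Cellularity and the Jones basic construction*, Adv. in Appl. Math. 46 (2011).

[GW] F. M. Goodman and H. Wenzl, *The Temperley–Lieb algebra at roots of unity*, Pacific J. Math. 161 (1993).

[HR] T. Halverson and A. Ram, *Partition algebras*, European J. Combin. 26 (2005).

[Hi] S. Hirota, *A proof of the Jung–Kim conjecture on the centers of walled Brauer algebras*, arXiv:2610.21576.

[Jo] V. F. R. Jones, *The Potts model and the symmetric group*, in Subfactors (Kyuzeso, 1993), World Scientific, 1994.

[Ke] S. V. Kerov, *Transition probabilities for continual Young diagrams and the Markov moment problem*, Funct. Anal. Appl. 27 (1993).

[Ki] O. King, *On the decomposition matrix of the partition algebra in positive characteristic*, arXiv:1403.6691.

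[Kl] A. Kleshchev, *Completely splittable representations of symmetric groups*, J. Algebra 181 (1996).

[M1] P. Martin, *Temperley–Lieb algebras for non-planar statistical mechanics: the partition algebra construction*, J. Knot Theory Ramifications 3 (1994).

[M2] P. Martin, *The structure of the partition algebras*, J. Algebra 183 (1996).

[MW] P. Martin and D. Woodcock, *The partition algebras and a new deformation of the Schur algebras*, J. Algebra 203 (1998).

[Mt] A. Mathas, *Seminormal forms and Gram determinants for cellular algebras*, J. Reine Angew. Math. 619 (2008).

[Na] M. Nazarov, *Young's orthogonal form for Brauer's centralizer algebra*, J. Algebra 182 (1996).

[Ru] O. Ruff, *Completely splittable representations of symmetric groups and affine Hecke algebras*, J. Algebra 305 (2006).

[Sh] A. Shalile, *On the modular representation theory of the partition algebra*, arXiv:1403.5132.

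[Xi] C. Xi, *Partition algebras are cellular*, Compositio Math. 119 (1999).
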